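# A SHORT PROOF OF THE MINIMAX RATES FOR THE NULL PARAMETERS AND THE PROPORTION OF NONNULL EFFECTS

Claude

*Autonomous unpublished manuscript*

Cai and Jin (2010) found the minimax rates for estimating the null variance, the null mean and the proportion of nonnull effects in a Gaussian two-group model with a smooth mixing density. We give a short, self-contained proof of these rates and of the risk bounds for their estimators.

One pair of densities yields all three lower bounds. It is obtained by rescaling the positive and negative parts of a band-limited function, and it requires neither heavy tails nor a $\chi^2$ calculation. The upper bounds follow from an exact formula for the estimation error at the data-driven frequency, together with Bernstein's inequality.

The proof needs less smoothness and fewer moments than the original. We also show that the printed upper bounds need two amendments. The smoothness condition must be uniform, and the frequency search must start away from zero when the nonnull effects can be a majority.

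## 1. Introduction

In large-scale multiple testing, the null distribution of the test statistics may differ from its theoretical form and then has to be learned from the data [Efron (2004)]. Many testing procedures also need the proportion of nonnull effects. A standard model takes $X_1,\ldots,X_n$ to be independent with density

$$f=(1-\varepsilon)N(u_0,\sigma_0^2)+\varepsilon\iint N(u,\sigma^2)\,h(u|\sigma)\,du\,dH(\sigma).\tag{1.1}$$

Here $N(u,\sigma^2)$ denotes a normal density, $H$ is a distribution on $[\sigma_0,\infty)$, and each $h(\cdot|\sigma)$ is a density.

Jin and Cai (2007) introduced Fourier estimators of the null parameters $u_0$ and $\sigma_0^2$. Cai and Jin (2010), abbreviated CJ below, developed the minimax theory. Suppose that $\varepsilon\le\varepsilon_0n^{-\beta}$ and that the Fourier transform of $h$ decays like $|t|^{-\alpha}$. Their main result is that the minimax mean squared errors for $\sigma_0^2$, $u_0$ and $\varepsilon$ have the respective orders

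$$n^{-2\beta}\log^{-(\alpha+2)}n,\qquad n^{-2\beta}\log^{-(\alpha+1)}n,\qquad n^{-2\beta}\log^{-\alpha}n.\tag{1.2}$$

As far as we know, theirs is the only proof. It passes through eleven lemmas and imports further estimates from Jin and Cai (2007). It uses a different least favorable pair for each parameter, and verifies one of the three in detail.

The proof given here uses three elementary lemmas and covers every case. Two observations account for the saving.

The first concerns the lower bound. CJ add a signed perturbation to a mixing density, and need precise tail asymptotics to keep it positive and to control the $\chi^2$-distance. We give the positive part of the perturbation to one hypothesis and the negative part to the other, after setting aside a Gaussian factor. Positivity is then automatic, and the Gaussian factor supplies the smoothness. A change of scale produces the three rates in (1.2) at once.

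The second concerns the upper bound. The estimators use a random frequency, and much of CJ's analysis compares it with a deterministic one. We write the error exactly, as a linear expression in the empirical characteristic function divided by a number of known modulus. Only the order of magnitude of the random frequency then matters.

Several ingredients come from earlier work. We keep CJ's plan of matching characteristic functions at low frequencies through a smooth cutoff, their bound on the nonnull term, and their crude bound on an exceptional event. Frequency matching also appears in Butucea and Matias (2005), Carpentier and Verzelen (2019) and Kotekal and Gao (2024). The last of these obtains the rates for the null parameters without a smoothness assumption. Gugushvili, van Es and Spreij (2010) treat the proportion for known noise over Sobolev classes. Splitting a signed measure into two priors is familiar from moment matching [Lepski, Nemirovski and Spokoiny (1999), Cai and Low (2011)]. Closest to our lower bound is that of Diakonikolas et al. (2026) for a mean under arbitrary mean-shift contamination. They realize a smoothly truncated Fourier transform as a difference of distributions, and control total variation by a Fourier estimate and a tail bound. Their problem has no smoothness constraint, unknown variance or proportion to estimate.

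Sections 2 and 3 state the results for the null parameters and for the proportion, with the theorems numbered as in CJ. Section 4 compares them with the printed statements. Section 5 proves the theorems, and the Appendix proves the lemmas and the two counterexamples of Section 4.

## 2. Estimating the null parameters

Write $\hat g(t)=\int e^{itx}g(x)\,dx$ and $\tilde h(t|\sigma)=e^{-iu_0t}\hat h(t|\sigma)$. Throughout, fix $\alpha,q,a,A>0$, $\beta\in[0,1/2)$, $\varepsilon_0\in(0,1)$ and $t_0\ge0$.

DEFINITION 2.1. The class $\mathcal F_0$ consists of the densities (1.1) for which

$$\sigma_0\ge a,\qquad \int|x|^qf(x)\,dx\le A^q,\qquad \varepsilon\le\eta_n\equiv\varepsilon_0n^{-\beta},\tag{2.1}$$

and

$$t^\alpha|\tilde h(t|\sigma)|\le A,\qquad t^{\alpha+1}|\tilde h'(t|\sigma)|\le A\qquad\text{for all }t>t_0,\ \sigma\ge\sigma_0.\tag{2.2}$$

CJ print (2.2) with a limit superior as $t\to\infty$, but use it uniformly over the class. The arbitrary constant $t_0$ makes this uniformity explicit. Proposition 4.1 shows that it cannot be dropped.

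Let $R_n^\sigma$ and $R_n^u$ be the minimax mean squared errors for $\sigma_0^2$ and $u_0$ over $\mathcal F_0$. Positive constants $c,C$ may change from line to line. These constants, and the meaning of "large $n$", depend only on the fixed parameters and on the tuning parameter $\gamma$ below.

### 2.1. Minimax lower bounds

Let $M_q=E|Z|^q$ for a standard normal $Z$. For the lower bounds we assume

$$A>\sqrt{a^2+1}\,M_q^{1/q},\qquad A>\sup_{t>t_0}\,(t^\alpha+t^{\alpha+2})e^{-t^2/2}.\tag{2.3}$$

The first condition is CJ's, and the second holds once $t_0$ is large. The class printed in CJ contains $\mathcal F_0$ for every $t_0$, so our lower bounds apply to it under the first condition alone.

The idea is to compare a unit point mass at zero with $e^\rho N(\rho,\rho)$. This changes the mass, the mean and the variance by about $\rho$ each. At frequencies in $[-1,1]$, the change can be cancelled by adding to each side a smooth positive measure of mass $O(\rho)$. Now shrink space by a factor $\tau\asymp\sqrt{\log n}$. The cancellation extends to $[-\tau,\tau]$, and Gaussian noise hides the higher frequencies. The three changes become $\rho$, $\rho/\tau$ and $\rho/\tau^2$, and (2.2) permits $\rho\asymp\eta_n\tau^{-\alpha}$.

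THEOREM 2.1. *Under (2.3), for large $n$,*

$$R_n^\sigma\ge c\,n^{-2\beta}\log^{-(\alpha+2)}n,\qquad R_n^u\ge c\,n^{-2\beta}\log^{-(\alpha+1)}n.$$

### 2.2. Rate optimal estimators

Let $\varphi_n(t)=n^{-1}\sum_je^{itX_j}$, fix $\gamma\in(0,1/2)$, and put

$$\hat t=\min\{t\ge b_n:|\varphi_n(t)|=n^{-\gamma}\}.$$

We allow either of the starting points

$$b_n=0\quad(\text{if }\beta>0\text{ or }\varepsilon_0\le1/2),\qquad b_n=\log^{1/4}n\quad(\text{in every case}).\tag{2.4}$$

Define the real numbers $\hat u_0$ and $\hat\sigma_0^2$ by

$$\frac{\varphi_n'(\hat t)}{\varphi_n(\hat t)}=i\hat u_0-\hat\sigma_0^2\,\hat t,\tag{2.5}$$

and set both to zero if $\hat t$ does not exist. For $b_n=0$ these are exactly the estimators studied by CJ.

THEOREM 2.2. *Let $q\ge4$ and $\gamma\in(0,1/2)$, and choose $b_n$ as in (2.4). For all $n\ge2$,*

$$\sup_{\mathcal F_0}E(\hat\sigma_0^2-\sigma_0^2)^2\le C\big(n^{-2\beta}\log^{-(\alpha+2)}n+n^{2\gamma-1}\log n\big),$$

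$$\sup_{\mathcal F_0}E(\hat u_0-u_0)^2\le C\big(n^{-2\beta}\log^{-(\alpha+1)}n+n^{2\gamma-1}\log^2n\big).$$

With $\gamma<1/2-\beta$, Theorems 2.1 and 2.2 give the first two rates in (1.2).

## 3. Estimating the proportion of nonnull effects

### 3.1. Known null parameters

Take $a=1$, and let $\tilde{\mathcal F}$ consist of the members of $\mathcal F_0$ with $u_0=0$ and $\sigma_0=1$. Let $R_n^{\varepsilon,a}$ be the minimax mean squared error for $\varepsilon$ over $\tilde{\mathcal F}$. CJ's estimator is

$$\hat\varepsilon=1-n^\gamma\operatorname{Re}\varphi_n\big(\sqrt{2\gamma\log n}\big).$$

THEOREM 3.1. *Let $\gamma\in(0,1/2)$. For large $n$,*

$$\sup_{\tilde{\mathcal F}}E(\hat\varepsilon-\varepsilon)^2\le C\big(n^{-2\beta}\log^{-\alpha}n+n^{2\gamma-1}\big),$$

*and, under (2.3), $R_n^{\varepsilon,a}\ge c\,n^{-2\beta}\log^{-\alpha}n$.*

### 3.2. Unknown null parameters

Let $R_n^{\varepsilon,b}$ be the minimax mean squared error for $\varepsilon$ over $\mathcal F_0$. CJ's plug-in estimator is

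$$\hat\varepsilon^*=1-n^\gamma\operatorname{Re}\big[e^{-i\hat u_0\tilde t}\varphi_n(\tilde t)\big],\qquad \tilde t=\sqrt{2\gamma\log n}\,/\,\hat\sigma_0.\tag{3.1}$$

We set $\hat\varepsilon^*=0$ if $\hat\sigma_0^2\le0$.

THEOREM 3.2. *Let $q\ge4$ and $\gamma\in(0,1/2)$, and choose $b_n$ as in (2.4). For large $n$,*

$$\sup_{\mathcal F_0}E(\hat\varepsilon^*-\varepsilon)^2\le C\big(n^{-2\beta}\log^{-\alpha}n+n^{2\gamma-1}\log^3n\big),$$

*and, under (2.3), $R_n^{\varepsilon,b}\ge c\,n^{-2\beta}\log^{-\alpha}n$.*

Both estimators therefore attain the third rate in (1.2) when $\gamma<1/2-\beta$.

## 4. Discussion

All four theorems hold for every $\alpha>0$, whereas CJ assume $\alpha>2$ except in Theorem 3.1. In Theorem 3.2, their condition $q>4+2\gamma$ is weakened to $q\ge4$. The statements differ from the printed ones in two other respects, and in both the printed version fails.

The first is the uniformity in (2.2).

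PROPOSITION 4.1. *Let $A>\sqrt{a^2+1}\,M_q^{1/q}$, and require the bounds in (2.2) only for the limit superior as $t\to\infty$. Then, for large $n$, the minimax risks for $\sigma_0^2$, $u_0$ and $\varepsilon$ are at least $c\eta_n^2/\log^2n$, $c\eta_n^2/\log n$ and $c\eta_n^2$. The last bound also holds when the null parameters are known.*

Under that reading no estimator attains (1.2). The proposition also shows that the smoothness condition, which CJ's display (3.3) omits, is needed in Theorem 3.1.

The second is the starting point $b_n$. Jin and Cai (2007) assume $\varepsilon_0<1/2$, which prevents the characteristic function of $f$ from vanishing. CJ allow every $\varepsilon_0<1$, and the search for $\hat t$ can then stop near a zero.

PROPOSITION 4.2. *Let $\beta=0$, $\varepsilon_0>1/2$, $q\ge4$ and $A>\sqrt{a^2+1}\,M_q^{1/q}$, and use $b_n=0$. There is a fixed $f$, belonging to $\mathcal F_0$ for all large $t_0$, under which $\hat\sigma_0^2\to\infty$ in probability. If $\gamma<1/3$, then also $\hat\varepsilon^*\to-\infty$ in probability.*

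Thus (2.4) excludes the original starting point only in the range where it can fail. The rates (1.2) hold in that range too, and are attained with $b_n=\log^{1/4}n$.

## 5. Proof of the main results

### 5.1. Proof of Theorem 2.1

The cancellation described in Section 2.1 is the content of the following lemma.

LEMMA 5.1. *Let $p(s)=1+\kappa(is-s^2/2)$, where $\kappa\in\{0,1\}$. There is a constant $K=K(q)\ge1$ such that, for each $\rho\in(0,1]$, there are functions $r_0,r_1\ge0$ with $\int(1+|x|)^{q+1}r_j(x)\,dx\le K$ and*

$$1+\rho e^{-s^2}\hat r_0(s)=e^{\rho p(s)}+\rho e^{-s^2}\hat r_1(s)\qquad\text{for }|s|\le1.$$

The present theorem uses $\kappa=1$. We carry $\kappa=0$ along for Theorem 3.1.

*Construction.* Write $\eta=\eta_n$ and $\phi=N(0,1)$. Put $\tau=a^{-1}\sqrt{(4+4/q)\log n}$, and take $n$ large enough that $\tau\ge1$. Let $0<\rho\le\theta\eta$, where $\theta\le1/(2K)$ is a small constant. The constants $C$ in this subsection do not depend on $\theta$. Set

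$$\lambda=\eta-(1-\eta)\rho\int r_0\ \ge\ \eta/2.$$

For $j=0,1$, define the nonnegative functions

$$g_j(u)=\lambda\phi(u)+(1-\eta)\rho\,\tau\,(\phi*r_j)(\tau u),$$

$$f_j=(1-\eta)e^{j\rho}\,N\Big(\frac{j\kappa\rho}{\tau},\,a^2+\frac{j\kappa\rho}{\tau^2}\Big)+N\Big(0,\,a^2+\frac1{\tau^2}\Big)*g_j.$$

With $s=t/\tau$,

$$\hat f_j(t)=e^{-a^2t^2/2}\Big[(1-\eta)\big\{e^{j\rho p(s)}+\rho e^{-s^2}\hat r_j(s)\big\}+\lambda e^{-(s^2+t^2)/2}\Big].$$

Lemma 5.1 gives $\hat f_0=\hat f_1$ on $[-\tau,\tau]$. The choice of $\lambda$ gives $\hat f_0(0)=1$, so both $f_j$ are densities. Each has the form (1.1), with

$$1-\varepsilon=(1-\eta)e^{j\rho},\qquad u_0=j\kappa\rho/\tau,\qquad \sigma_0^2=a^2+j\kappa\rho/\tau^2.\tag{5.1}$$

Here $h=g_j/\varepsilon$, and $H$ is the point mass at $(a^2+\tau^{-2})^{1/2}\ge\sigma_0$. Since $\varepsilon=\int g_j$, we have $\lambda\le\varepsilon\le\eta$.

*Moments.* Expanding $g_j$ writes $f_j$ as a sum of three terms. Two are normal densities with total weight at most one, means $o(1)$ and variances at most $a^2+1+o(1)$. The third contributes

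$$(1-\eta)\rho\int E\Big|\frac x\tau+\sqrt{a^2+2\tau^{-2}}\,Z\Big|^q\,r_j(x)\,dx\le C\theta$$

to the $q$th absolute moment. Hence $\int|x|^qf_j\le(a^2+1)^{q/2}M_q+o(1)+C\theta$. By (2.3), condition (2.1) holds for small $\theta$ and large $n$.

*Testing.* Both $|\hat f_j(t)|$ are at most $e^{-a^2t^2/2}$, so Fourier inversion gives

$$\|f_0-f_1\|_\infty\le\frac1\pi\int_{|t|>\tau}e^{-a^2t^2/2}\,dt\le Cn^{-2-2/q}.$$

By Markov's inequality, each $f_j$ has mass at most $A^qn^{-2}$ outside $[-n^{2/q},n^{2/q}]$. Thus $\|f_0-f_1\|_1\le Cn^{-2}$, and the $n$-fold products are within $C/n$ in $L^1$. If a parameter takes the values $\vartheta_0,\vartheta_1$ at $f_0,f_1$, then every estimator $\hat\vartheta$ satisfies

$$\sum_{j=0}^1E_{f_j}(\hat\vartheta-\vartheta_j)^2\ge\frac{(\vartheta_1-\vartheta_0)^2}2\int\min(f_0^{\otimes n},f_1^{\otimes n})\ge\frac{(\vartheta_1-\vartheta_0)^2}4\tag{5.2}$$

for large $n$.

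*Smoothness.* For either density,

$$\tilde h(t)=\frac\lambda\varepsilon\,e^{-iu_0t-t^2/2}+\frac{(1-\eta)\rho}\varepsilon\,w(t/\tau),\qquad w(s)=e^{-ij\kappa\rho s-s^2/2}\,\hat r_j(s).\tag{5.3}$$

Since $|\hat r_j|$ and $|\hat r_j'|$ are at most $K$, we have $s^\alpha|w(s)|+s^{\alpha+1}|w'(s)|\le C$ for $s>0$. Using $\varepsilon\ge\lambda\ge\eta/2$ and $|u_0|\le1/\tau$, we obtain

$$t^\alpha|\tilde h(t)|+t^{\alpha+1}|\tilde h'(t)|\le(t^\alpha+t^{\alpha+2})e^{-t^2/2}+\frac C\tau+\frac{C\rho\tau^\alpha}\eta\qquad(t>0).$$

Now choose $\rho=\theta\eta\tau^{-\alpha}$. By (2.3), condition (2.2) holds for small $\theta$ and large $n$, so $f_0,f_1\in\mathcal F_0$.

For $\kappa=1$, the null variances differ by $\theta\eta\tau^{-\alpha-2}$ and the null means by $\theta\eta\tau^{-\alpha-1}$. The theorem follows from (5.2). $\square$

### 5.2. Proof of Theorem 2.2

Let $f\in\mathcal F_0$ and $\varphi=\hat f$. Then

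$$\varphi(t)=e^{iu_0t-\sigma_0^2t^2/2}\,G(t),\qquad G=1-\varepsilon+\varepsilon\psi,\tag{5.4}$$

where $\psi(t)=\int e^{-(\sigma^2-\sigma_0^2)t^2/2}\,\tilde h(t|\sigma)\,dH(\sigma)$ is a characteristic function. In particular $|G|\le1$. By (2.2) and the inequality $xe^{-x/2}\le1$, the derivative of the integrand is at most $2At^{-\alpha-1}$ in modulus for $t>t_0$. Hence

$$|\psi(t)|\le At^{-\alpha},\qquad|\psi'(t)|\le2At^{-\alpha-1}\qquad(t>t_0).\tag{5.5}$$

Also $(1-\varepsilon_0)(u_0^2+\sigma_0^2)\le EX_1^2\le A^2$, so $|u_0|\le C$ and $a\le\sigma_0\le C$. Put

$$\ell=\sqrt{\log n},\qquad T=\sqrt{2\gamma\log n}\,/\,\sigma_0\asymp\ell,\qquad\Delta=\eta_n\ell^{-\alpha}+\ell^3n^{\gamma-1/2}.$$

We need two lemmas.

LEMMA 5.2. *If $EX_1^4\le A^4$, there is an event $B$ with $P(B^c)\le C/n$ on which*

$$|\varphi_n^{(k)}(t)-\varphi^{(k)}(t)|\le C\ell^{k+1}/\sqrt n\qquad\text{for }k=0,1\text{ and all }t\in[0,n].$$

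LEMMA 5.3. *Under the assumptions of Theorem 2.2, for large $n$, $|G(t)|\ge c$ for all $t\ge b_n$.*

*The error on $B$.* Take $n$ large. By (5.4) and Lemma 5.3, $|\varphi|\ge cn^{-\gamma/4}$ on $[b_n,T/2]$, while $|\varphi(2T)|\le n^{-4\gamma}$. On $B$ we have $|\varphi_n-\varphi|\le n^{-\gamma}/2$ throughout $[0,2T]$. So $\hat t$ exists, and

$$T/2\le\hat t\le2T,\qquad|\varphi(\hat t)|\le2n^{-\gamma}.\tag{5.6}$$

Consider the linear operator $L\xi(t)=\xi'(t)+(\sigma_0^2t-iu_0)\xi(t)$, which annihilates the null characteristic function. It is the Fourier form of Stein's operator [cf. Tikhomirov (1980)]. Definition (2.5) is equivalent to

$$i(\hat u_0-u_0)-(\hat\sigma_0^2-\sigma_0^2)\,\hat t=\frac{L\varphi_n(\hat t)}{\varphi_n(\hat t)}.\tag{5.7}$$

The denominator has modulus $n^{-\gamma}$. By (5.4), $L\varphi=\varepsilon\psi'\varphi/G$. So (5.5), (5.6) and the two lemmas give

$$|L\varphi(\hat t)|\le C\eta_n\ell^{-\alpha-1}n^{-\gamma},\qquad|L(\varphi_n-\varphi)(\hat t)|\le C\ell^2/\sqrt n.$$

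Taking imaginary and real parts in (5.7), we obtain

$$|\hat u_0-u_0|\le C\Delta/\ell,\qquad|\hat\sigma_0^2-\sigma_0^2|\le C\Delta/\ell^2\qquad\text{on }B.\tag{5.8}$$

The squares of these bounds have the orders claimed in the theorem.

*The error off $B$.* Here we follow the idea of CJ's Lemma 6.4. Let $S=n^{-1}\sum_jX_j^2$, so that $|\varphi_n'|\le\sqrt S$. Whenever $\hat t$ exists,

$$1-2^{-\gamma}\le|1-\varphi_n(\hat t)|\le\hat t\sqrt S.$$

Hence (2.5) gives $|\hat u_0|\le n^\gamma\sqrt S$ and $|\hat\sigma_0^2|\le Cn^\gamma S$. Since $ES\le A^2$, both squared errors are always at most $Cn^{2\gamma}\{1+(S-ES)^2\}$. The contribution of $B^c$ to either risk is therefore at most

$$Cn^{2\gamma}\{P(B^c)+\operatorname{Var}S\}\le Cn^{2\gamma-1}.$$

The same estimate, with $B$ empty, covers the finitely many remaining $n\ge2$. $\square$

### 5.3. Proof of Theorem 3.1

For the lower bound, use the pair of Section 5.1 with $a=1$ and $\kappa=0$. By (5.1), both densities lie in $\tilde{\mathcal F}$, and their proportions differ by

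$$(1-\eta_n)(e^\rho-1)\ge(1-\varepsilon_0)\,\theta\eta_n\tau^{-\alpha}.\tag{5.9}$$

Now apply (5.2).

For the upper bound, note that (5.4) and (5.5) use no moment condition. With $T=\sqrt{2\gamma\log n}$, they give $E\hat\varepsilon=1-\operatorname{Re}G(T)$ and $|E\hat\varepsilon-\varepsilon|\le A\eta_nT^{-\alpha}$ for large $n$. The variance of $\hat\varepsilon$ is at most $n^{2\gamma-1}$. $\square$

### 5.4. Proof of Theorem 3.2

The lower bound follows from (5.2) and (5.9), applied to the pair used for Theorem 2.1.

For the upper bound, keep the notation of Section 5.2. Since $\Delta\to0$, (5.8) shows that $\tilde t\in[T/2,2T]$ on $B$ for large $n$. Because $n^\gamma=e^{\hat\sigma_0^2\tilde t^2/2}$, (5.4) gives

$$n^\gamma e^{-i\hat u_0\tilde t}\varphi(\tilde t)=e^DG(\tilde t),\qquad D=\tfrac12(\hat\sigma_0^2-\sigma_0^2)\tilde t^2-i(\hat u_0-u_0)\tilde t.$$

By (5.8), $|D|\le C\Delta$. Therefore, on $B$,

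$$|\hat\varepsilon^*-\varepsilon|\le n^\gamma|\varphi_n(\tilde t)-\varphi(\tilde t)|+|e^D-1|+\varepsilon|\psi(\tilde t)|\le C\Delta.$$

Off $B$, the error is at most $1+n^\gamma$. The risk is thus at most $C\Delta^2+Cn^{2\gamma-1}$, as required. $\square$

## APPENDIX

### A.1. Proof of Lemma 5.1

Fix a real, even, smooth, compactly supported function $\chi$ equal to one on $[-1,1]$. Let

$$F(s)=\chi(s)e^{s^2}\,\frac{e^{\rho p(s)}-1}\rho=\chi(s)e^{s^2}p(s)\int_0^1e^{y\rho p(s)}\,dy.$$

The second expression shows that each derivative of $F$ is bounded uniformly in $\rho\in(0,1]$. Let $r$ be the inverse Fourier transform of $F$. It is real because $F(-s)=\overline{F(s)}$. Integration by parts gives $|x|^k|r(x)|\le\|F^{(k)}\|_1\le C_k$ for every integer $k\ge0$, so $\int(1+|x|)^{q+1}|r|\le K$. Take $r_0=\max(r,0)$ and $r_1=\max(-r,0)$. Then $\hat r_0-\hat r_1=F$, which on $[-1,1]$ is the required identity. $\square$

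### A.2. Proof of Lemma 5.2

We use Bernstein's inequality in the following form [Boucheron, Lugosi and Massart (2013), Theorem 2.10]. If $V_1,\ldots,V_n$ are i.i.d. real variables with $|V_1|\le b$ and $EV_1^2\le v$, then their average satisfies

$$P\big\{|\bar V-EV_1|>\sqrt{2vx/n}+bx/n\big\}\le2e^{-x}\qquad(x>0).$$

For $k=0,1$, consider the variables $(iX_j)^ke^{itX_j}1\{|X_j|\le\sqrt n\}$. They are bounded by $n^{k/2}$ and have second absolute moment at most $A^{2k}$. Their mean differs from $\varphi^{(k)}(t)$ by at most $E|X_1|^{k+1}/\sqrt n$. Apply the inequality to their real and imaginary parts, with $x=4\log n$, at each of the $n^3+1$ points of $[0,n]\cap n^{-2}\mathbb Z$. Note also that $P\{\max_j|X_j|>\sqrt n\}\le A^4/n$.

By a union bound, outside an event of probability $C/n$ no observation is truncated and, at every grid point,

$$|\varphi_n^{(k)}-\varphi^{(k)}|\le C\big(\ell/\sqrt n+n^{k/2}\ell^2/n\big)\le C\ell^{k+1}/\sqrt n.$$

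When no observation is truncated, the derivative of $\varphi_n^{(k)}-\varphi^{(k)}$ is bounded by $Cn$. Passing from the grid to all of $[0,n]$ therefore costs at most $C/n$. $\square$

### A.3. Proof of Lemma 5.3

If $b_n\to\infty$, then (5.5) gives $|G|\ge(1-\varepsilon_0)/2$ on $[b_n,\infty)$ for large $n$. If $\beta>0$ or $\varepsilon_0<1/2$, use $|G|\ge1-2\eta_n$.

There remains the boundary case $\varepsilon_0=1/2$. For $0\le t\le1/(2A)$, we have $|G(t)|\ge|\varphi(t)|\ge1-At\ge1/2$. By (5.5), we can fix an odd integer $k$ such that $|\psi(kt)|\le1/2$ for all $t>1/(2A)$. The inequality $|\sin ky|\le k|\sin y|$, with $x=\pi+2y$, gives $1+\cos kx\le k^2(1+\cos x)$. Since $\psi$ is a characteristic function and $\varepsilon\le1/2$, for these $t$ we get

$$\operatorname{Re}G(t)\ge\frac{1+\operatorname{Re}\psi(t)}2\ge\frac{1+\operatorname{Re}\psi(kt)}{2k^2}\ge\frac1{4k^2}.\qquad\square$$

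### A.4. Proof of Proposition 4.1

Take $\rho=\theta\eta_n$ in Section 5.1. The construction, the moment bound and the testing bound all allow this value. By (5.3), $\tilde h$ and $\tilde h'$ decay faster than any power of $t$ for each fixed $n$, so both limits superior are zero. Apply (5.1) and (5.2) with $\kappa=1$, or with $\kappa=0$ when the null parameters are known. $\square$

### A.5. Proof of Proposition 4.2

Take $\varepsilon=\varepsilon_0$, $u_0=0$ and $\sigma_0=a$. Let $H$ be the point mass at $a$, and let $h=\frac12N(-m,v)+\frac12N(m,v)$. For small $m,v>0$ and large $t_0$, the resulting density belongs to $\mathcal F_0$, and

$$G(t)=1-\varepsilon_0+\varepsilon_0e^{-vt^2/2}\cos mt.$$

At $v=0$ this function has a simple first positive zero, because $\varepsilon_0>1/2$. Fix $m$, and then fix $v>0$ small enough that this remains true. Call the zero $t_*$.

On the events $B$ of Lemma 5.2, $|\varphi_n(t_*)|<n^{-\gamma}$ for large $n$, and $\varphi_n,\varphi_n'$ converge uniformly to $\varphi,\varphi'$ on $[0,t_*]$. Hence $\hat t\to t_*$, and

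$$|i\hat u_0-\hat\sigma_0^2\hat t|=n^\gamma|\varphi_n'(\hat t)|\asymp n^\gamma.$$

Since $\varphi$ is real, the same lemma gives

$$|\hat u_0|=n^{2\gamma}\big|\operatorname{Im}\big(\overline{\varphi_n}\,\varphi_n'\big)(\hat t)\big|\le Cn^{2\gamma-1/2}\log n=o(n^\gamma).$$

Also $\hat\sigma_0^2\ge0$, because $|\varphi_n|$ first reaches $n^{-\gamma}$ from above. Therefore $\hat\sigma_0^2\asymp n^\gamma$ and $\tilde t\asymp n^{-\gamma/2}\sqrt{\log n}\to0$. If $\gamma<1/3$, then $\hat u_0\tilde t\to0$ as well, and (3.1) gives $1-\hat\varepsilon^*\sim n^\gamma$. $\square$
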